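\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\pit}{\pi_{1}^{\rm t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Faithfulness Problem}
\theoremstyle{definition}
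\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Faithfulness of Galois actions in positive characteristic]{Faithfulness of Galois actions on tame fundamental groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Belyi, the absolute Galois group of $\mbQ$ acts faithfully on the fundamental group of the projective line minus three points. In the present paper, we prove the analogue for function fields of characteristic $p>0$: the absolute Galois group of $\mbF_{p}(t)$ acts faithfully, by outer automorphisms, on the geometric tame fundamental group of $\mbP^{1}\setminus\{0,1,\infty,t\}$. More generally, we determine the kernel of the outer Galois representation of the projective line minus any set of at least three rational points, over any field of characteristic $p$. We deduce faithfulness for all non-isotrivial hyperbolic curves of genus at most one over global and local fields of characteristic $p$, and we obtain projective curves with faithful Galois action over every infinite finitely generated field of characteristic $p$.
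\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Galois actions on fundamental groups of curves}

\subsubsection{}
Let $K$ be a field, $k$ an algebraic closure of $K$, and $G_{K}:=\Aut(k/K)$ the absolute Galois group. Let $U$ be a smooth geometrically connected curve over $K$. We suppose that $U$ is {\it hyperbolic}, i.e.\ that $2g_{U}+n_{U}-2>0$, where $g_{U}$ is the genus of $U_{k}$ and $n_{U}$ is the number of its punctures. The tame fundamental group $\pit(U_{k})$ is a topologically finitely generated profinite group, and it carries the {\it outer Galois representation}
$$\rho_{U}: G_{K}\longrightarrow \Out(\pit(U_{k})).$$

\subsubsection{}
Suppose that $K$ is a number field. It follows from the work of G. V. Belyi (\cite{Be}) that $\rho_{U}$ is {\it injective} for $U=\mbP^{1}\setminus\{0,1,\infty\}$. Thus the whole of $G_{K}$ can be seen inside the outer automorphism group of one finitely generated profinite group. After work of V. Voevodsky (\cite{V}), injectivity was proved for all affine hyperbolic curves by M. Matsumoto (\cite{M}), and for all hyperbolic curves over number fields and $p$-adic local fields by Y. Hoshi and S. Mochizuki (\cite{HM}). A. Petrov (\cite{P}) obtained a counterpart of Belyi's result for Galois representations of geometric origin.

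\subsection{The faithfulness problem in positive characteristic}

\subsubsection{}
From now on, $K$ has characteristic $p>0$. We say that $U$ is {\it isotrivial} if $U_{k}$ can be defined over $\overline\mbF_{p}$. In this case $\rho_{U}$ sees, up to finite index, only the constant field. So the analogue of the results above takes the following form.

\begin{problem}
Let $K$ be a global function field and $U$ a non-isotrivial hyperbolic curve over $K$. Is $\rho_{U}$ injective? In particular, is this so for $U=\mbP^{1}\setminus\{0,1,\infty,t\}$ over $\mbF_{p}(t)$?
\end{problem}

\noindent
To our knowledge, the answer was not known for any such curve. Note that it is essential to work with tame coverings. Wild coverings move in continuous families, and the coverings $y^{p}-y=ax$ of the affine line already detect every $a\in k$.

\subsubsection{}
The known results in positive characteristic are of a different nature. J. Stix (\cite{St}) proved that $\rho_{U}$ determines a non-isotrivial affine hyperbolic curve up to Frobenius twists. The tame version of Belyi's three-point theorem (see \cite{SY}, \cite{KLW}) concerns curves over $\overline\mbF_{p}$. Closest to our problem are the theorems of M. Raynaud (\cite{R}), F. Pop--M. Sa\"idi (\cite{PS}), and A. Tamagawa (\cite{T3}, \cite{T4}), which show that $\pit$ is not constant in non-isotrivial families. These results do not determine the kernel of $\rho_{U}$.

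Moreover, the problem cannot be solved by coverings of degree prime to $p$. The action on the maximal prime-to-$p$ quotient of $\pit(\mbP^{1}_{k}\setminus\{0,1,\infty,t\})$ is unramified outside $t=0,1,\infty$. For the same reason, the corresponding representation of $G_{\mbQ(t)}$ is {\it not} injective. Thus a positive answer is a phenomenon special to characteristic $p$: the tame coverings of one curve have to produce every finite separable extension of $\mbF_{p}(t)$, with arbitrary ramification at arbitrary places.

\subsection{Main results}

\subsubsection{}
For a finite set $S\subseteq\mbP^{1}(k)$ containing $0,1,\infty$, we write $\mbF_{p}(S)$ for the field generated by $S\setminus\{\infty\}$ and $k_{S}$ for its algebraic closure in $k$. Our main result is as follows (see Theorem \ref{them-2} for a more general statement).

\begin{theorem}\label{main-1}
Let $K$ be an arbitrary field of characteristic $p>0$, $S\subseteq\mbP^{1}(K)$ a finite set containing $0,1,\infty$, and $U:=\mbP^{1}_{K}\setminus S$. Then
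$$\ker(\rho_{U})=\{g\in G_{K} \ | \ g \text{ is the identity on } k_{S}\}.$$
In particular, $\rho_{U}$ is injective if $K$ is algebraic over $\mbF_{p}(S)$, e.g.\ if $K=\mbF_{p}(t)$ and $S=\{0,1,\infty,t\}$.
\end{theorem}

The Faithfulness Problem, together with its local version, has a complete answer in genus at most one.

\begin{theorem}\label{main-2}
Let $K$ be a global or local field of characteristic $p>0$ and $U$ a hyperbolic curve of genus at most one over $K$. Then $\rho_{U}$ is injective if and only if $U$ is not isotrivial.
\end{theorem}

In higher genus, we have the following result.

\begin{theorem}\label{main-3}
Let $K$ be an infinite finitely generated field of characteristic $p>0$.
\begin{enumerate}
\item Every smooth geometrically connected curve over $K$ has a dense open subset $U_{0}$ such that $\rho_{U}$ is injective for all dense open subsets $U\subseteq U_{0}$.
\item There is a smooth projective curve $X$ over $K$ such that $\rho_{X}:G_{K}\rightarrow\Out(\pi_{1}(X_{k}))$ is injective.
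\end{enumerate}
\end{theorem}

\subsubsection{}
Let us explain how the proof differs from Belyi's. He realizes a given algebraic number in the moduli of a covering curve. We realize a given element $\alpha\in k_{S}$ in the {\it \'etale $p$-coverings} of a covering curve, or dually, in the differential forms fixed by the Cartier operator. Two known ideas enter here.
\begin{itemize}
\item[(1)] The Cartier operator on coverings of degree $p^{r}-1$ detects the coordinates of the branch points. Tamagawa used this, in the form of generalized Hasse--Witt invariants, to recover linear relations among marked points (\cite{T2}, \cite{T3}).
\item[(2)] By the argument behind G. Christol's theorem on automatic sequences (\cite{C}; see \cite{SW} for several variables), every separable algebraic function is a coordinate of a solution of a system $\bw=A\bw^{(q)}$ in which the entries of $A$ have {\it bounded degree}. Only the size of $A$ depends on the function.
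\end{itemize}
The matrix $A$ in (2) is in general not invertible, and its degenerations have no relation to $S$. So it does not define a tame covering. The main point of the present paper is the following:
\begin{quote}
Every such matrix occurs in the Cartier operator of a tame covering of $U$. It can be placed inside a product of invertible matrices, and the other entries of the product can be annihilated by a rank one twist whose generalized Hasse--Witt invariants vanish.
\end{quote}
To obtain enough tame coverings, we construct two sets of units on an abelian covering of $U$, each of which is close to $1$ at the zeros and poles of the other. We form diagonal matrices from the two sets, {\it in two unrelated bases}, and let them alternate with Frobenius. The resulting coverings are always tame (Proposition \ref{pro-tame}). The relative position of the two bases is arbitrary, and we use it to encode $A$ (Theorem \ref{them-0}).

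\subsection{Some further remarks}

\subsubsection{Level structures}
Let $K$ be the function field of the moduli space $M_{0,n}$ over $\mbF_{p}$ and $\Pi$ the geometric tame fundamental group of the generic $n$-punctured line. We have $\Out(\Pi)=\varprojlim\Out(\Pi/N)$, where $N$ runs over the open characteristic subgroups. By compactness, Theorem \ref{main-1} shows that every open subgroup of $G_{K}$ contains the kernel of $G_{K}\rightarrow\Out(\Pi/N)$ for some $N$. Thus non-abelian level structures dominate {\it all generically \'etale} coverings of $M_{0,n}$. In characteristic $0$ they dominate exactly the finite \'etale coverings; this is the congruence subgroup property in genus $0$ (\cite{DDH}, \cite{A}).

\subsubsection{Curves of higher genus}
Our method needs non-constant units on a tame covering of $U$, or a similar structure on an orbicurve. The Faithfulness Problem for an arbitrary curve of genus at least two is not settled here.

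\subsection{Structure of the present paper}
Section \ref{sec-2} collects the properties of field automorphisms that commute with a fundamental group, and a form of Christol's argument. In Section \ref{sec-3}, we construct the tame coverings. The main theorems are proved in Section \ref{sec-4}.

\section{Central automorphisms}\label{sec-2}

Throughout this section and the next, $k$ is an algebraically closed field of characteristic $p>0$, and $S\subseteq\mbP^{1}(k)$ is a finite set containing $0,1,\infty$. If $q'$ is a power of $p$ and $M$ is a matrix or a column vector, $M^{(q')}$ is obtained by raising each entry to the $q'$th power.

\subsection{Central automorphisms and cusps}

\subsubsection{}
Let $m\geq3$ be prime to $p$. We denote by $L_{m}$ the maximal separable extension of $k(x)$ which is unramified outside $S$ and whose ramification indices divide $m$. It exists by Abhyankar's lemma. We put $\Pi_{m}:=\Gal(L_{m}/k(x))$. A place lying over a point of $S$ is called a {\it cusp}.

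The field $L_{m}$ contains $(x-a)^{1/m}$ for all $a\in S\setminus\{\infty\}$. Hence the stabilizer $I_{v}\subseteq\Pi_{m}$ of a cusp $v$ is cyclic of order $m$. If we normalize $v$ to have value group $\mbZ$, there is an isomorphism $\chi_{v}:I_{v}\rightarrow\mu_{m}$ such that $\tau(f)/f$ has residue $\chi_{v}(\tau)^{v(f)}$ for all $f\in L_{m}^{\times}$.

\begin{definition}
Let $\sigma$ be an automorphism of $L_{m}$ such that
\begin{equation}\label{eq-adm}
\sigma(k)=k,\qquad \sigma(x)=x,\qquad \sigma(a)=a \quad (a\in S\setminus\{\infty\}).
\end{equation}
We shall say that $\sigma$ is {\it central} if it commutes with every element of $\Pi_{m}$.
\end{definition}

Powers of a central automorphism are central, and a central automorphism preserves every field between $k(x)$ and $L_{m}$.

\begin{lemma}\label{lem-cusp}
An automorphism $\sigma$ satisfying \eqref{eq-adm} is central if and only if it fixes every cusp of $L_{m}$. If this is the case, $\sigma$ is the identity on $\mu_{m}$.
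\end{lemma}

\begin{proof}
Suppose that $\sigma$ fixes every cusp, and let $\tau\in\Pi_{m}$. The commutator of $\sigma$ and $\tau$ lies in $\Pi_{m}$ and fixes every cusp. It fixes $x^{1/m}$, since it lies in an inertia group over $1$. It also lies in an inertia group over $0$, which acts faithfully on $x^{1/m}$. So it is trivial.

Suppose that $\sigma$ is central. We have $\sigma(x^{1/m})\in\mu_{m}x^{1/m}$, and for each $\zeta\in\mu_{m}$ some $\tau\in\Pi_{m}$ multiplies $x^{1/m}$ by $\zeta$. Then $\sigma\tau=\tau\sigma$ gives $\sigma(\zeta)=\zeta$. Let $v$ be a cusp and $v':=\sigma(v)$. By transport of structure, $I_{v'}=I_{v}=:I$ and $\chi_{v'}=\chi_{v}$.

Assume that $v'\neq v$. Take a finite Galois subextension $L'$ of $L_{m}/k(x)$ on which $v$ and $v'$ differ, and let $Y$ be the smooth projective curve with function field $(L')^{I}$. Since $I$ fixes $v$, the images $P,P'\in Y$ of $v,v'$ are distinct. The map $Y\rightarrow\mbP^{1}$ is unramified at both points. As the Jacobian of $Y$ is divisible, there is $f\in k(Y)$ whose divisor is congruent to $P-P'$ modulo $m$. Then $f^{1/m}\in L_{m}$, and for $\tau\in I$ we have
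$$\chi_{v}(\tau)=\tau(f^{1/m})/f^{1/m}=\chi_{v'}(\tau)^{-1}.$$
Thus $\chi_{v}^{2}=1$, which contradicts $m\geq3$.
\end{proof}

\subsection{Differential forms fixed by the Cartier operator}

\subsubsection{}\label{semilinear}
We recall some standard facts (see \cite{Se}). Let $W$ be a finite-dimensional $k$-vector space and $\Phi$ an endomorphism which is semilinear with respect to $a\mapsto a^{q'}$ or $a\mapsto a^{1/q'}$, where $q'>1$ is a power of $p$. Then $W=W_{\rm s}\oplus W_{\rm n}$, where $\Phi$ is nilpotent on $W_{\rm n}$, and the fixed vectors of $\Phi$ form an $\mbF_{q'}$-structure of $W_{\rm s}$. In particular, $\Phi-1$ is surjective. Hence an equivariant linear surjection between two such spaces is surjective on fixed vectors.

\subsubsection{}
Let $C$ be the Cartier operator on the differential forms of a function field of one variable over $k$. It is compatible with separable extensions and with automorphisms preserving $k$. For $q'=p^{j}$ we put $C_{q'}:=C^{j}$, so that $C_{q'}(f^{q'}\omega)=fC_{q'}(\omega)$. If $\pi$ is a local parameter at a point $P$, then
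$$C_{q'}\Big(\sum_{i}c_{i}\pi^{i}\,\frac{d\pi}{\pi}\Big)=\sum_{i}c_{q'i}^{1/q'}\pi^{i}\,\frac{d\pi}{\pi}.$$
We denote by $\ord_{P}(\omega)$ the {\it logarithmic} order of $\omega$, i.e.\ the order of the function $\omega/(d\pi/\pi)$. Then
\begin{equation}\label{eq-cartier}
\ord_{P}(C_{q'}\omega)\geq\ord_{P}(\omega)/q',\qquad \Res_{P}(C_{q'}\omega)^{q'}=\Res_{P}(\omega).
\end{equation}
Under a tame covering, the logarithmic order is multiplied by the ramification index.

\begin{lemma}\label{lem-forms}
Let $\sigma$ be a central automorphism of $L_{m}$ and $q'>1$ a power of $p$ such that $q'-1$ divides $m$. Let $\eta$ be a differential form of $L_{m}$ without poles outside the cusps such that $C_{q'}(\eta)=\eta$. Then $\sigma^{p}(\eta)=\eta$.
\end{lemma}

\begin{proof}
The form $\eta$ is defined on a smooth projective curve $Y$ with $k(x)\subseteq k(Y)\subseteq L_{m}$. By \eqref{eq-cartier}, it lies in the finite-dimensional $C$-stable space of forms on $Y$ with at most simple poles at the cusps and no other poles. By \ref{semilinear}, it is an $\mbF_{q'}$-linear combination of $C$-fixed elements of this space. Since $\sigma$ fixes $\mbF_{q'}$ pointwise (Lemma \ref{lem-cusp}), we may assume $C(\eta)=\eta$.

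Serre duality induces a perfect $\mbF_{p}$-valued pairing between $H^{0}(Y,\Omega_{Y})^{C=1}$ and the Frobenius-fixed part of $H^{1}(Y,\mcO_{Y})$, which is ${\rm Hom}(\pi_{1}(Y),\mbF_{p})$ (\cite{Se}). This pairing is $\sigma$-invariant. Since $\pi_{1}(Y)$ is a quotient of an open subgroup of $\Pi_{m}$, the action of $\sigma$ on it is trivial. So $\sigma$ fixes every {\it regular} $C$-fixed form on $Y$.

The residues of $\eta$ lie in $\mbF_{p}$, and $\sigma$ fixes the cusps. Hence $\eta':=\sigma(\eta)-\eta$ is regular and $C$-fixed. We obtain $\sigma^{p}(\eta)=\eta+p\eta'=\eta$.
\end{proof}

\subsection{Frobenius equations with prescribed coefficients}
The following is a version of the finiteness argument of \cite{C} and \cite{SW}.

\begin{lemma}\label{lem-christol}
Let $q>1$ be a power of $p$, $K_{1}\subseteq k$ a finitely generated extension of $\mbF_{q}$, and $\Gamma\subseteq K_{1}$ an $\mbF_{q}$-subspace which spans $K_{1}$ over $K_{1}^{q}$. Let $\alpha\in k$ be separable algebraic over $K_{1}$. Then there are $\ell\geq1$ and an $\ell\times\ell$ matrix $A$ with entries in $\Gamma$ with the following property: if an automorphism $\sigma$ of $k$ over $K_{1}$ fixes every solution $\bv\in k^{\ell}$ of
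$$\bv^{(q)}=A\bv,$$
then $\sigma(\alpha)=\alpha$.
\end{lemma}

\begin{proof}
For an $\mbF_{q}$-subspace $W\subseteq k$, we write $\Gamma W^{q}$ for the set of finite sums of elements $\gamma w^{q}$ with $\gamma\in\Gamma$ and $w\in W$. Put $L:=K_{1}(\alpha)$. By separability, $L=K_{1}L^{q}$, and so $L=\Gamma L^{q}$.

Take a finitely generated $\mbF_{q}$-algebra $\mcR'\ni\alpha$ with fraction field $L$. It is a finite module over $(\mcR')^{q}$. Hence there is $0\neq b\in\mcR'$ such that $\mcR'\subseteq\Gamma\mcR^{q}$, where $\mcR:=\mcR'[1/b]$. Every element of $\mcR$ is an element of $\mcR'$ divided by a power of $b^{q}$, so $\mcR\subseteq\Gamma\mcR^{q}$.

Fix finitely many generators of $\mcR$, one of which is $\alpha$, and let $\mcR_{j}$ be the span of the monomials of degree at most $j$ in them. Choose $j\geq1$ such that the finitely many monomials whose exponents are all less than $q$ lie in $\Gamma\mcR_{j}^{q}$. A monomial of degree at most $2j$ is the product of one of these and the $q$th power of a monomial of degree at most $2j/q\leq j$. Therefore $\mcR_{2j}\subseteq\Gamma\mcR_{2j}^{q}$. Let $\bw\in k^{\ell}$ be the vector of all monomials of degree at most $2j$. One of its coordinates is $\alpha$, and
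$$\bw={}^{t}\!A\,\bw^{(q)}$$
for some matrix $A$ with entries in $\Gamma$.

Let $\sigma$ be as in the statement, and define $\Phi(\mathbf{u}):={}^{t}\!A\,\mathbf{u}^{(q)}$ on $k^{\ell}$. Then $\bw':=\sigma(\bw)-\bw$ is fixed by $\Phi$. Assume $\bw'\neq0$. By \ref{semilinear}, there is a linear form $\lambda$ such that $\lambda(\bw')=1$ and $\lambda(\Phi\mathbf{u})=\lambda(\mathbf{u})^{q}$ for all $\mathbf{u}$. If we write $\lambda(\mathbf{u})={}^{t}\bv\,\mathbf{u}$, the last condition says $\bv^{(q)}=A\bv$. So $\sigma(\bv)=\bv$. Since $\lambda(\bw)\in\mbF_{q}$, we get $\lambda(\sigma\bw)=\sigma(\lambda(\bw))=\lambda(\bw)$. This contradicts $\lambda(\bw')=1$.
\end{proof}

\section{Constructions of tame coverings}\label{sec-3}

The purpose of this section is to prove Theorem \ref{them-0}. It extends Lemma \ref{lem-forms} to the Cartier operator composed with certain matrices which need not be invertible.

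\subsection{Two sets of units on an abelian covering}

\subsubsection{\bf Settings}\label{settings}
Write $S=\{0,1,\infty,a_{1},\dots,a_{d}\}$, and suppose $d\geq1$. We put $q_{0}:=p^{2}$. For an integer $e\geq2$, we put
$$Q:=p^{e},\qquad q:=Q^{2}=q_{0}^{e},\qquad n:=q-1,\qquad c:=e(q_{0}-1)+1.$$
Since $Q$ grows exponentially and $c$ linearly in $e$, we may fix $e$ such that
\begin{equation}\label{eq-e}
Q-1>2q_{0}dc.
\end{equation}
For each $a\in S\setminus\{\infty\}$, we fix a compatible system of roots $(x-a)^{\gamma}$, $\gamma\in\mbZ_{(p)}$, in a separable closure of $k(x)$. Put $y:=(x-1)^{1/n}x^{-1/n}$, and choose $z_{1},\dots,z_{d}$ such that $z_{j}^{n}=1-x/a_{j}$. Thus
\begin{equation}\label{eq-yz}
\prod_{\zeta\in\mbF_{q}^{\times}}(y-\zeta)=-\frac{1}{x},\qquad \prod_{\zeta\in\mbF_{q}^{\times}}(z_{j}-\zeta)=-\frac{x}{a_{j}}.
\end{equation}
Let $Z$ be the smooth projective curve with function field $k(x,y,z_{1},\dots,z_{d})$ and $Z^{\circ}\subseteq Z$ the inverse image of $\mbP^{1}\setminus S$. Then $Z^{\circ}\rightarrow\mbP^{1}\setminus S$ is an \'etale abelian covering of exponent $n$. We fix a point $P\in Z$ over $x=1$ and put
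$$u_{j}:=z_{j}(P),\qquad K_{1}:=\mbF_{q}(u_{1},\dots,u_{d}).$$
Since $u_{j}^{n}=1-1/a_{j}\notin\{0,1\}$, we have $u_{j}\notin\mbF_{q}$ and $a_{j}\in K_{1}$. The algebraic closure of $K_{1}$ is $k_{S}$.

\subsubsection{}
For $\lambda\in\mbF_{q}^{\times}$, put $\tr_{\lambda}(T):=\sum_{i=0}^{e-1}(\lambda T)^{q_{0}^{i}}\in\mbF_{q}[T]$. We shall call
$$\phi(T)=\frac{\tr_{\lambda}(T)-b'}{\tr_{\lambda}(T)-b},\qquad \lambda\in\mbF_{q}^{\times},\quad b,b'\in\mbF_{q_{0}}^{\times},$$
a {\it basic function}. The constant $1$ is a basic function. Since the trace $\mbF_{q}\rightarrow\mbF_{q_{0}}$ is surjective, $\tr_{\lambda}-b$ has $q/q_{0}$ distinct roots in $\mbF_{q}^{\times}$. Hence the zeros and poles of $\phi$ are simple and lie in $\mbF_{q}^{\times}$, while $\phi-1$ vanishes at $T=\infty$ to order at least $q/q_{0}$.

\begin{lemma}\label{lem-basic}
The $\mbF_{q}$-span of the basic functions contains $\psi_{i}(T):=T^{q_{0}^{i}}/(T^{q}-T)$ for $0\leq i\leq e$.
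\end{lemma}

\begin{proof}
Taking $b'\neq b$, we see that the span contains $1/(\tr_{\lambda}-b)$. Hence it contains
$$-\sum_{b\in\mbF_{q_{0}}^{\times}}\frac{b}{\tr_{\lambda}-b}=\frac{\tr_{\lambda}}{\tr_{\lambda}^{q_{0}}-\tr_{\lambda}}=\frac{1}{\lambda}\sum_{i=0}^{e-1}\lambda^{q_{0}^{i}}\psi_{i}.$$
The characters $\lambda\mapsto\lambda^{q_{0}^{i}}$, $0\leq i<e$, of $\mbF_{q}^{\times}$ are distinct. So the span contains $\psi_{0},\dots,\psi_{e-1}$, and also $\psi_{e}=1+\psi_{0}$.
\end{proof}

\subsubsection{}
For $i\in\mbZ$, we define a finite set $\mcF_{i}\subseteq k(Z)^{\times}$, which depends only on the parity of $i$, as follows:
\begin{itemize}
\item if $i$ is even, $\mcF_{i}$ consists of the functions $\phi(y)$ with $\phi$ basic;
\item if $i$ is odd, $\mcF_{i}$ consists of the products $\prod_{j=1}^{d}\prod_{l=1}^{c}\phi_{j,l}(z_{j})$ with all $\phi_{j,l}$ basic.
\end{itemize}
We denote by $\Lambda_{i}$ the $\mbF_{q}$-span of $\{f-1\ |\ f\in\mcF_{i}\}$.

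Let $v$ be a place over $x=\infty$ (resp.\ $x=0$), normalized by $v(x)=-1$ (resp.\ $v(x)=1$). We shall say that $i$ is {\it singular at $v$} if $i$ is even (resp.\ odd).

\begin{lemma}\label{lem-units}\
\begin{enumerate}
\item Let $f\in\mcF_{i}$. All zeros and poles of $f$ lie over $\{0,\infty\}$. At a place $v$ over $0$ or $\infty$, we have $|v(f)|\leq dc$ if $i$ is singular at $v$, and $v(f-1)\geq1/q_{0}$ otherwise.
\item The space $\Lambda_{0}$ contains $xy^{q_{0}-1}$.
\item The space $\Gamma:=\{f(P)\ |\ f\in\Lambda_{1}\}\subseteq K_{1}$ spans $K_{1}$ over $K_{1}^{q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq-yz}, the values of $y$ and $z_{j}$ at a point not over $\{0,\infty\}$ are finite and lie outside $\mbF_{q}^{\times}$. This gives the first assertion. Let $v$ lie over $\infty$. Exactly one of the functions $y-\zeta$ has valuation $1$, and the others have valuation $0$. So $|v(\phi(y))|\leq1$. Moreover, $v(z_{j})=-1/n$, so $v(\phi(z_{j})-1)\geq q/(q_{0}n)>1/q_{0}$. Over $0$, the same holds with $y$ and $z_{j}$ exchanged.

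(2) and (3). All elements of $\mcF_{0}$ take the value $1$ over $x=0$. Hence $\Lambda_{0}$ consists of the elements of the span of $\mcF_{0}$ which vanish there. The same holds for $\Lambda_{1}$ over $x=\infty$. Since $e\geq2$, Lemma \ref{lem-basic} shows that $\psi_{1}(y)=-xy^{q_{0}-1}$ lies in $\Lambda_{0}$.

For $0\leq\kappa<q$, write $\kappa=\sum_{i<e}\kappa_{i}q_{0}^{i}$ with $0\leq\kappa_{i}<q_{0}$, and put $\kappa^{*}:=c-1-\sum_{i}\kappa_{i}\geq0$. Then
$$\Psi_{\kappa}:=\psi_{0}\,\psi_{e}^{\kappa^{*}}\prod_{i<e}\psi_{i}^{\kappa_{i}}=\frac{T}{(T^{q}-T)^{c}}\cdot T^{\kappa}\cdot T^{q\kappa^{*}}$$
is a product of $c$ of the functions $\psi_{i}$, and it vanishes at $T=\infty$. Hence $\prod_{j}\Psi_{\kappa(j)}(z_{j})\in\Lambda_{1}$ for all $0\leq\kappa(1),\dots,\kappa(d)<q$. Its value at $P$ is the product of $\prod_{j}u_{j}^{\kappa(j)}$, a non-zero element of $K_{1}^{q}$, and a non-zero element of $K_{1}$ independent of the $\kappa(j)$. The monomials $\prod_{j}u_{j}^{\kappa(j)}$ span $K_{1}$ over $K_{1}^{q}$. This completes the proof of the lemma.
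\end{proof}

\subsection{A twist on which the Cartier operator is nilpotent}

\subsubsection{}
We write $\Omega(Z^{\circ})$ for the space of differential forms regular on $Z^{\circ}$, and put $S':=\{0,a_{1},\dots,a_{d}\}$. The next proof uses the familiar fact that a generalized Hasse--Witt invariant is bounded by the smallest dimension of an eigenspace in a Frobenius orbit of characters (cf.\ \cite{Bo}). We arrange that this dimension is zero for all characters of $Z$ at once.

\begin{proposition}\label{pro-twist}
There is a periodic sequence $(h_{i})_{i\in\mbZ}$ of products of the functions $(x-a)^{\gamma}$ with the following properties.
\begin{enumerate}
\item The function $s_{i}:=h_{i}/h_{i+1}^{Q}$ equals $t_{i}\,y^{1-q_{0}}$ for even $i$ and $t_{i}$ for odd $i$, where $t_{i}$ is a product of integral powers of the functions $x-a$, $a\in S'$.
\item For every $\omega\in\Omega(Z^{\circ})$, we have $C_{q}^{l}(h_{0}\omega)=0$ for all large $l$.
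\end{enumerate}
\end{proposition}

\begin{proof}
We write $\langle-\rangle$ for the fractional part. Put $\gamma_{1}:=(q_{0}-1)/n^{2}$. We choose $(\gamma_{a})_{a\in S'}\in\mbZ_{(p)}^{S'}$ such that, for every $\nu\in(\frac{1}{n}\mbZ/\mbZ)^{S'}$, there is $j\geq0$ with
\begin{equation}\label{eq-small}
0<\langle-q^{j}\gamma_{a}-\nu_{a}\rangle<\frac{1}{(d+1)n^{2}}\qquad\text{for all }a\in S'.
\end{equation}
This is possible. Indeed, for each of the finitely many $\nu$, the condition asks that $(q^{j}\gamma_{a})_{a}$ lie in a non-empty open subset of $(\mbR/\mbZ)^{S'}$. This subset contains all points whose base $q$ expansions begin with suitable blocks of digits of a common length. We concatenate the blocks for all $\nu$ and repeat the result periodically. The denominators of the numbers so obtained are prime to $p$.

Put $\vartheta:=(x-1)^{\gamma_{1}}x^{-\gamma_{1}}$, so that $\vartheta^{q-1}=y^{q_{0}-1}$. Multiplication by $Q$ permutes each finite subgroup of $\mbZ_{(p)}/\mbZ$. Hence there are periodic sequences $(\beta_{a,i})_{i\in\mbZ}$ in $\mbZ_{(p)}$, $a\in S'$, such that
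$$\beta_{a,i}\equiv Q\beta_{a,i+1}\pmod{\mbZ},\qquad \beta_{0,0}=\gamma_{0}+\gamma_{1},\qquad \beta_{a,0}=\gamma_{a}\quad(a\neq0).$$
We define $h_{i}$ to be $\prod_{a\in S'}(x-a)^{\beta_{a,i}}$ multiplied by $\vartheta$ for even $i$, and by $\vartheta^{Q}$ for odd $i$. Then (1) holds, and $h_{0}=\prod_{a\neq\infty}(x-a)^{\gamma_{a}}$.

Let us prove (2). For $\delta\in\mbZ_{(p)}^{S\setminus\{\infty\}}$, we put $\delta_{\infty}:=-\sum_{a\neq\infty}\delta_{a}$ and
$$\Omega_{\delta}:=\prod_{a\neq\infty}(x-a)^{\delta_{a}}\cdot\Omega(\mbP^{1}\setminus S).$$
This space depends only on $\delta$ modulo $\mbZ$, and $C_{q}(\Omega_{q\delta})\subseteq\Omega_{\delta}$. For $\eta=\prod(x-a)^{\delta_{a}}\omega'\in\Omega_{\delta}$ and $a\in S$, put $\ord_{a}(\eta):=\delta_{a}+\ord_{a}(\omega')$. This is the logarithmic order on a Kummer covering divided by the ramification index, so the inequality in \eqref{eq-cartier} applies to it. Since $\omega'$ has no poles outside $S$,
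\begin{equation}\label{eq-degree}
\sum_{a\in S}\ord_{a}(\eta)\leq\#S-2\qquad\text{if }\eta\neq0.
\end{equation}

The space $h_{0}\Omega(Z^{\circ})$ is contained in the sum of the spaces $\Omega_{\gamma+\nu}$ with $\nu\in(\frac{1}{n}\mbZ)^{S\setminus\{\infty\}}$. So let $\eta\in\Omega_{\gamma+\nu}$. Take $j$ as in \eqref{eq-small}, and put $\delta:=q^{j}(\gamma+\nu)\equiv q^{j}\gamma+\nu$ and $\epsilon_{a}:=\langle-\delta_{a}\rangle$ for $a\in S$. We have $\delta_{1}\in\gamma_{1}+\frac{1}{n}\mbZ$ and $0<\gamma_{1}<1/n$. Thus $n^{-2}\leq\epsilon_{1}\leq1-n^{-2}$. Together with \eqref{eq-small}, this gives $0<\sum_{a\neq\infty}\epsilon_{a}<1$. Therefore
$$\epsilon_{a}>0\quad(a\in S),\qquad \sum_{a\in S}\epsilon_{a}=1.$$
There are arbitrarily large $l$ with $q^{l}\delta\equiv\gamma+\nu$, and for these $C_{q}^{l}(\eta)\in\Omega_{\delta}$. If such an $l$ is large enough, then $\ord_{a}(C_{q}^{l}\eta)>-\epsilon_{a}$ for all $a\in S$ by \eqref{eq-cartier}. If $C_{q}^{l}\eta\neq0$, this order is congruent to $-\epsilon_{a}$ modulo $\mbZ$, so it is at least $1-\epsilon_{a}$. The sum of the orders is then at least $\#S-1$, which contradicts \eqref{eq-degree}.
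\end{proof}

\subsubsection{\bf Further settings}\label{further}
We define operators $\theta_{i}$ on $\Omega(Z^{\circ})$ by
$$\theta_{i}(\omega):=C_{Q}(s_{i}\omega),\qquad\text{so that}\qquad C_{Q}(h_{i}\omega)=h_{i+1}\theta_{i}(\omega).$$
On column vectors of forms, they act coordinatewise. Let $N_{0}\geq0$ bound the orders of the poles on $Z$ of the finitely many functions $s_{i}f$, $f\in\mcF_{i}$. We put
$$E:=\{\omega\in\Omega(Z^{\circ})\ |\ \ord_{P'}(\omega)\geq-N_{0}\text{ for all }P'\in Z\setminus Z^{\circ}\}.$$
This space is finite-dimensional. By \eqref{eq-cartier}, it is stable under $\omega\mapsto\theta_{i}(f\omega)$ for all $f\in\mcF_{i}$, and in particular under $\theta_{i}$.

By Proposition \ref{pro-twist} (2), $\theta_{l}\cdots\theta_{1}\theta_{0}$ annihilates $E$ for large $l$. Hence we may fix an even period $r\geq4$ of the sequence $(h_{i})$ so large that
\begin{equation}\label{eq-nilp}
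\theta_{i+r-2}\cdots\theta_{i+1}\theta_{i}(E)=0\qquad\text{for all }i.
\end{equation}
From now on, the index $i$ runs over $\mbZ/r\mbZ$. We put
$$R:=Q^{r},\qquad m:=n(R-1).$$
Note that all these choices have been made in terms of $S$ alone. The field $L_{m}$ contains $k(Z)$ and the $(R-1)$th roots of all units of $Z^{\circ}$. It contains $h_{i}$, because $h_{i}^{1-R}=\prod_{l=0}^{r-1}s_{i+l}^{Q^{l}}$.

In the remainder of this section, $\sigma_{0}$ is a central automorphism of $L_{m}$, and
$$\sigma:=\sigma_{0}^{pm}.$$
By Lemma \ref{lem-cusp}, $\sigma_{0}$ fixes $\mu_{m}\supseteq\mbF_{q}^{\times}$ pointwise and fixes $P$. It multiplies $y$ and $z_{j}$ by $n$th roots of unity. So $\sigma_{0}^{n}$ fixes $y$, $z_{j}$, and $u_{j}=z_{j}(P)$. Consequently,
\begin{equation}\label{eq-roots}
\sigma\text{ fixes every element of $L_{m}$ whose $(R-1)$th power lies in }K_{1}(x,y,z_{1},\dots,z_{d}).
\end{equation}
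In particular, $\sigma(h_{i})=h_{i}$.

\subsection{Tame coverings attached to two bases}

For a matrix $M$, we write $v(M)$ for the minimum of the valuations of its entries. We have the following proposition.

\begin{proposition}\label{pro-tame}
Let $N\geq1$. For $i\in\mbZ/r\mbZ$, let $M_{i}=J_{i}^{-1}D_{i}J_{i}$, where $D_{i}$ is a diagonal $N\times N$ matrix with diagonal entries in $\mcF_{i}$, and $J_{i}\in\GL_{N}(\mbF_{q})$ depends only on the parity of $i$. Then the system
\begin{equation}\label{eq-lang}
H_{i}=H_{i+1}^{(Q)}M_{i}\qquad(i\in\mbZ/r\mbZ)
\end{equation}
has a solution in $\GL_{N}(L_{m})$ which is fixed by $\sigma$.
\end{proposition}

\begin{proof}
The system is equivalent to the single equation $H_{0}=H_{0}^{(R)}M_{r-1}^{(Q^{r-1})}\cdots M_{1}^{(Q)}M_{0}$. By Lang's theorem (\cite{L}), its invertible solutions form an \'etale $\GL_{N}(\mbF_{R})$-torsor over the open subset of $Z$ on which all $M_{i}$ are regular and invertible. So all solutions generate the same finite Galois extension $L'$ of $k(Z)$. By Lemma \ref{lem-units} (1), $L'/k(Z)$ is unramified away from the points over $0$ and $\infty$.

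Let $v$ be a place of the separable closure of $k(Z)$ over $0$ or $\infty$. Let $J$ be the value of $J_{i}$ for the indices $i$ which are singular at $v$. We put $(M_{i}',D_{i}'):=(M_{i},D_{i})$ if $i$ is singular, and $(M_{i}',D_{i}'):=(1,1)$ otherwise. Choose invertible diagonal matrices $\Delta_{i}$ such that $\Delta_{i}=\Delta_{i+1}^{(Q)}D_{i}'$ for all $i$. Their entries are $(R-1)$th roots of products of integral powers of elements of $\mcF_{0}\cup\mcF_{1}$. So they lie in $L_{m}$ and are fixed by $\sigma$, by \eqref{eq-roots}. Put
$$H_{i}':=\Delta_{i}J\quad(i\text{ singular}),\qquad H_{i}':=\Delta_{i}J^{(Q)}\quad(i\text{ not singular}).$$
Since $J^{(Q^{2})}=J$, we have $H_{i}'=(H_{i+1}')^{(Q)}M_{i}'$. Thus $H_{i}=H_{i}'G_{i}$ solves \eqref{eq-lang} if and only if $G=(G_{i})_{i}$ is a fixed point of the map
$$\Phi(G)_{i}:=(M_{i}')^{-1}G_{i+1}^{(Q)}M_{i}.$$

Consider the set of tuples $G$ with $v(G_{i}-1)\geq1/q_{0}$ for all $i$. By Lemma \ref{lem-units} (1), $v(M_{i}^{\pm1})\geq-dc$ if $i$ is singular, and $v(M_{i}-1)\geq1/q_{0}$ otherwise. By \eqref{eq-e}, the number $\epsilon:=(Q-1)/q_{0}-2dc$ is positive. For singular $i$ we get $v(\Phi(G)_{i}-1)\geq Q/q_{0}-2dc>1/q_{0}$, and for the other $i$ we clearly have $v(\Phi(G)_{i}-1)\geq1/q_{0}$. So $\Phi$ preserves this set. For two of its elements $G$ and $\widetilde G$, we have
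$$v(\Phi(G)-\Phi(\widetilde G))\geq Q\,v(G-\widetilde G)-2dc\geq v(G-\widetilde G)+\epsilon.$$
Hence $\Phi$ has a fixed point $G$ in this set with entries in the completion of $k(Z)$ at $v$, and it has no other fixed point in this set over any valued extension field.

It follows that the completion of $L'$ at $v$ is contained in the Kummer extension of the completion of $k(Z)$ generated by the entries of the $\Delta_{i}$. So the ramification index of $L'/k(Z)$ at $v$ divides $R-1$. Since $v$ was arbitrary, $L'\subseteq L_{m}$.

Finally, fix one such $v$ and consider the solution $H_{i}=H_{i}'G_{i}$. The entries of $G_{i}=(H_{i}')^{-1}H_{i}$ lie in $L_{m}$. The automorphism $\sigma$ fixes $M_{i}$ and $M_{i}'$, and it preserves the restriction of $v$ to $L_{m}$ by Lemma \ref{lem-cusp}. By uniqueness, $\sigma(G)=G$. Thus $\sigma(H_{i})=H_{i}$.
\end{proof}

\subsection{Passage to non-invertible matrices}

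\subsubsection{}
The idea of the next proof is as follows. We arrange $r$ blocks of coordinates in a cycle. The matrix $M_{i}$ is the identity, except that it adds to the $(i+1)$th block a contribution of the $i$th block. Whatever stays behind in a block is subjected to $r-1$ consecutive operators $\theta_{j}$ before the block is used again, and so it disappears by \eqref{eq-nilp}. Only the contributions which move on at every step remain.

\subsubsection{}
Now, we prove the main result of this section.

\begin{theorem}\label{them-0}
Let $\ell\geq1$. For $i\in\mbZ/r\mbZ$, let $B_{i}$ be an arbitrary $\ell\times\ell$ matrix with entries in $\Lambda_{i}$, and let $\omega_{i}\in E^{\ell}$. Suppose that
$$\omega_{i+1}=\theta_{i}(B_{i}\omega_{i})\qquad(i\in\mbZ/r\mbZ).$$
Then $\sigma(\omega_{0})=\omega_{0}$.
\end{theorem}

\begin{proof}
{\bf Step 1}: We construct matrices $M_{i}$ as in Proposition \ref{pro-tame}.

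Write $B_{i}=\sum_{f\in\mcF_{i}}(f-1)B_{i,f}$, where the $B_{i,f}$ have entries in $\mbF_{q}$. We put
$$V_{i+1}:=\bigoplus_{f\in\mcF_{i}}\mbF_{q}^{\ell},\qquad V:=\bigoplus_{i\in\mbZ/r\mbZ}V_{i}=\mbF_{q}^{N},$$
and denote by $\Sigma:V_{i}\rightarrow\mbF_{q}^{\ell}$ the sum of the components. Let $X_{i}$ be the endomorphism of $V$ which maps $w\in V_{i}$ to $(B_{i,f}\Sigma w)_{f}\in V_{i+1}$ and is zero on the other $V_{j}$. Let $D_{i}$ be the diagonal matrix which multiplies the $f$-component of $V_{i+1}$ by $f$ and is the identity on the other $V_{j}$. We put
$$J_{i}:=1+\sum_{j\equiv i\ ({\rm mod}\ 2)}X_{j},\qquad M_{i}:=J_{i}^{-1}D_{i}J_{i}.$$
Let $j$ and $j'$ have the parity of $i$. Then $X_{j}X_{j'}=0$, so $J_{i}$ is invertible with inverse $2-J_{i}$. Moreover, $X_{j}(D_{i}-1)=0$, and $(D_{i}-1)X_{j}=0$ unless $j=i$. Hence
\begin{equation}\label{eq-M}
M_{i}=1+(D_{i}-1)(1+X_{i}).
\end{equation}

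{\bf Step 2}: We construct $\xi_{i}\in E^{N}=V\otimes_{\mbF_{q}}E$ such that $\xi_{i+1}=\theta_{i}(M_{i}\xi_{i})$.

Put
$$\zeta_{i+1}:=\big(\theta_{i}((f-1)B_{i,f}\,\omega_{i})\big)_{f\in\mcF_{i}}\in V_{i+1}\otimes E.$$
Since $\theta_{i}$ is additive, $\Sigma\zeta_{i+1}=\theta_{i}(B_{i}\omega_{i})=\omega_{i+1}$. We define
$$\xi_{i}:=\zeta_{i}+\sum_{l=1}^{r-2}\theta_{i-1}\cdots\theta_{i-l}(\zeta_{i-l}).$$
The $l$th term lies in $V_{i-l}\otimes E$. So the $V_{i}$-component of $\xi_{i}$ is $\zeta_{i}$, and its $V_{i+1}$-component is $0$. By \eqref{eq-M}, we get $M_{i}\xi_{i}=\xi_{i}+((f-1)B_{i,f}\,\omega_{i})_{f}$. Therefore
$$\theta_{i}(M_{i}\xi_{i})=\theta_{i}(\xi_{i})+\zeta_{i+1}=\xi_{i+1}+\theta_{i}\theta_{i-1}\cdots\theta_{i-r+2}(\zeta_{i-r+2}).$$
The last term vanishes by \eqref{eq-nilp}.

{\bf Step 3}: We pass to the covering.

Let $(H_{i})$ be as in Proposition \ref{pro-tame}, and put $\eta_{i}:=h_{i}H_{i}\xi_{i}$. The coordinates of $\eta_{i}$ are forms of $L_{m}$ without poles outside the cusps. We have
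$$C_{Q}(\eta_{i})=C_{Q}\big(h_{i+1}^{Q}H_{i+1}^{(Q)}\,s_{i}M_{i}\xi_{i}\big)=h_{i+1}H_{i+1}\,\theta_{i}(M_{i}\xi_{i})=\eta_{i+1}.$$
Thus $C_{R}(\eta_{0})=\eta_{0}$. Lemma \ref{lem-forms}, applied to $\sigma_{0}^{m}$, gives $\sigma(\eta_{0})=\eta_{0}$. Since $\sigma$ fixes $h_{0}$ and $H_{0}$, it fixes $\xi_{0}$. Hence it fixes $\zeta_{0}$ and $\omega_{0}=\Sigma\zeta_{0}$. This completes the proof of the theorem.
\end{proof}

\section{Main theorems}\label{sec-4}

\subsection{The first main theorem}
In this subsection, we prove that coverings with bounded ramification indices already detect every element of $k_{S}$.

\begin{theorem}\label{them-1}
Let $S\subseteq\mbP^{1}(k)$ be a finite set containing $0,1,\infty$ with $\#S\geq4$. Then there is an integer $m\geq4$ prime to $p$ such that every central automorphism of $L_{m}$ is the identity on $k_{S}$.
\end{theorem}

\begin{proof}
We maintain the notation of \ref{settings} and \ref{further}. Thus $\sigma_{0}$ is central and $\sigma=\sigma_{0}^{pm}$. Let $\alpha\in k$ be separable algebraic over $K_{1}$. By Lemma \ref{lem-units} (3), we may apply Lemma \ref{lem-christol} to $\Gamma$ and $\alpha$, and we obtain an $\ell\times\ell$ matrix $A$. Let $\bv\in k^{\ell}$ satisfy $\bv^{(q)}=A\bv$. We will prove that $\sigma(\bv)=\bv$.

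Choose a matrix $\widetilde A$ with entries in $\Lambda_{1}$ such that $\widetilde A(P)=A$. We put
$$B_{i}:=xy^{q_{0}-1}\cdot1_{\ell}\quad(i\text{ even}),\qquad B_{i}:=\widetilde A\quad(i\text{ odd}).$$
By Lemma \ref{lem-units} (2), $B_{i}$ has entries in $\Lambda_{i}$. The matrix $s_{i}B_{i}$ equals $xt_{i}\cdot1_{\ell}$ for even $i$ and $t_{i}\widetilde A$ for odd $i$. So it is {\it regular at $P$}. Its value $A_{i}$ at $P$ is $c_{i}\cdot1_{\ell}$ or $c_{i}A$, respectively, where $c_{i}:=t_{i}(P)\in K_{1}^{\times}$.

Let $E'\subseteq E$ be the subspace of forms with at most a simple pole at $P$. It contains $dx/(x-1)$, whose residue at $P$ is $n\neq0$. Hence $\Res_{P}:(E')^{\ell}\rightarrow k^{\ell}$ is surjective. By \eqref{eq-cartier}, the operator $\Theta_{i}(\omega):=\theta_{i}(B_{i}\omega)$ preserves $(E')^{\ell}$, and
$$\Res_{P}(\Theta_{i}\omega)^{(Q)}=A_{i}\Res_{P}(\omega)\qquad(\omega\in(E')^{\ell}).$$
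In other words, $\Res_{P}\circ\Theta_{i}=\overline\Theta_{i}\circ\Res_{P}$, where the operator $\overline\Theta_{i}$ on $k^{\ell}$ is defined by $(\overline\Theta_{i}\mathbf{u})^{(Q)}=A_{i}\mathbf{u}$.

Choose $\varepsilon_{0}\in k^{\times}$ with $\varepsilon_{0}^{R-1}=\prod_{i=0}^{r-1}c_{i}^{Q^{i}}$. The rule $\varepsilon_{i+1}^{Q}=c_{i}\varepsilon_{i}$ then defines a sequence of period $r$, and $\sigma(\varepsilon_{0})=\varepsilon_{0}$ by \eqref{eq-roots}. Put
$$\bv_{i}:=\varepsilon_{i}\bv^{(Q)}\quad(i\text{ even}),\qquad \bv_{i}:=\varepsilon_{i}\bv\quad(i\text{ odd}).$$
Since $\bv^{(Q^{2})}=A\bv$, we have $\bv_{i+1}^{(Q)}=A_{i}\bv_{i}$ for all $i$. So $\bv_{0}$ is fixed by $\overline\Theta_{r-1}\cdots\overline\Theta_{0}$. By \ref{semilinear}, $\bv_{0}=\Res_{P}(\omega_{0})$ for some $\omega_{0}\in(E')^{\ell}$ fixed by $\Theta_{r-1}\cdots\Theta_{0}$. Theorem \ref{them-0} gives $\sigma(\omega_{0})=\omega_{0}$. Since $\sigma$ fixes $P$, we obtain $\sigma(\bv_{0})=\bv_{0}$, and hence $\sigma(\bv)=\bv$.

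By Lemma \ref{lem-christol}, $\sigma(\alpha)=\alpha$. The exponent $pm$ does not depend on $\alpha$. So $\sigma_{0}^{pm}$ is the identity on the separable closure of $K_{1}$, and hence on its algebraic closure $k_{S}$. Thus $\sigma_{0}$ restricts to an automorphism of finite order of $k_{S}$. By the theorem of Artin and Schreier, an algebraically closed field of positive characteristic has no non-trivial automorphism of finite order. This completes the proof of the theorem.
\end{proof}

\subsection{The second main theorem}
In this subsection, we apply Theorem \ref{them-1} to outer Galois representations.

\subsubsection{\bf Settings}
Let $K$ be a field of characteristic $p$ with algebraic closure $k$, and let $U$ be a hyperbolic curve over $K$. We denote by $k(U)^{\rm t}$ the maximal extension of $k(U)$ which is unramified over $U_{k}$ and tame over the punctures, so that $\pit(U_{k})=\Gal(k(U)^{\rm t}/k(U))$. Its places over the punctures are again called cusps. An element $g\in G_{K}$ acts on $k(U)$, fixing $K(U)$. It lies in $\ker(\rho_{U})$ if and only if this action extends to an automorphism of $k(U)^{\rm t}$ which commutes with $\pit(U_{k})$. We will use the following known facts.
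\begin{itemize}
\item[(a)] Distinct cusps of $k(U)^{\rm t}$ have distinct inertia groups (\cite[Lemma 5.1]{T3}).
\item[(b)] The group $\pit(U_{k})$ has trivial center (\cite[\S1]{T1}).
\item[(c)] The tame fundamental group of a smooth curve is unchanged under an extension of algebraically closed base fields (\cite[Expos\'e XIII]{SGA1}).
\end{itemize}

\begin{theorem}\label{them-2}
Let $V\rightarrow U_{k}$ be a connected finite tame covering, $S\subseteq\mbP^{1}(k)$ a finite set containing $0,1,\infty$, and $x:V\rightarrow\mbP^{1}_{k}\setminus S$ a non-constant morphism. Then every $g\in\ker(\rho_{U})$ is the identity on $k_{S}$.
\end{theorem}

\begin{proof}
Let $\sigma$ be an extension of $g$ to $k(U)^{\rm t}$ which commutes with $\pit(U_{k})$. Then $\sigma$ preserves $k(V)$ and the ring $\mcO(V)$. By (a), it fixes every cusp. For $a\in S\setminus\{\infty\}$, the unit $x-a$ of $V$ therefore has the same divisor as $\sigma(x-a)$. So $\sigma(x-a)=b_{a}(x-a)$ with $b_{a}\in k^{\times}$. The cases $a=0$ and $a=1$ give $b_{0}x-1=b_{1}(x-1)$, whence $\sigma(x)=x$. Then $x-\sigma(a)=b_{a}(x-a)$ gives $\sigma(a)=a$ for all $a$.

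Let $m\geq3$ be prime to $p$. The pull-back of a tame covering by $x$ is tame, so $L_{m}\subseteq k(U)^{\rm t}$. Since $\sigma$ preserves $k(x)$ and $S$, it preserves $L_{m}$. Every cusp of $L_{m}$ is the restriction of a cusp of $k(U)^{\rm t}$, and is thus fixed by $\sigma$. By Lemma \ref{lem-cusp}, $\sigma|_{L_{m}}$ is central and $g$ fixes $\mu_{m}$. This holds for all $m$, which proves the theorem if $\#S=3$. If $\#S\geq4$, we apply Theorem \ref{them-1}.
\end{proof}

\subsubsection{} We can now prove the theorems stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main-1}]
The inclusion ``$\subseteq$'' is Theorem \ref{them-2} with $V=U_{k}$. Conversely, let $g\in G_{K}$ be the identity on $k_{S}$. By (c), $k(U)^{\rm t}$ is the fraction field of $k\otimes_{k_{S}}F$, where $F$ is the corresponding field for $\mbP^{1}_{k_{S}}\setminus S$. The automorphism $g\otimes1$ commutes with $\pit(U_{k})$.
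\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
Suppose that $U$ is isotrivial. Over a finite extension $K'$ of $K$, it comes from a curve over a finite field. As in the previous proof, $\ker(\rho_{U})$ contains $\Aut(k/K'\overline\mbF_{p})$. This group is non-trivial, because $K'\overline\mbF_{p}$ has a discrete valuation.

Suppose that $U$ is not isotrivial. We claim that there are $V$, $S$, and $x$ as in Theorem \ref{them-2} with $k_{S}\neq\overline\mbF_{p}$. This is clear in genus $0$. In genus $1$, write $U_{k}=\mathcal{E}\setminus D$, where $\mathcal{E}$ is an elliptic curve and $0\in D$. Let $\wp:\mathcal{E}\rightarrow\mbP^{1}$ be the quotient by $-1$, and let $l\neq p$ be an odd prime. Let $V$ be the inverse image of $U_{k}$ under multiplication by $l$. Take a point $P_{0}\in\mathcal{E}(k)$ with $2lP_{0}\in D$. The fiber of the map $\wp(\,\cdot-P_{0})$ through $T\in\mathcal{E}[l]$ is $\{T,2P_{0}-T\}$, which is disjoint from $V$. So we have a non-constant morphism
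$$V\longrightarrow\mbP^{1}_{k}\setminus\{\wp(T-P_{0})\ |\ T\in\mathcal{E}[l]\}.$$
It suffices to choose $P_{0}$ such that four of the removed points have a cross-ratio outside $\overline\mbF_{p}$.

If $j(\mathcal{E})\notin\overline\mbF_{p}$, we take $P_{0}=0$. We may compute on the Tate curve over $\mbF_{p}((\mathsf{q}))$. Let $\zeta$ be a primitive $l$th root of unity. The $l$-torsion points $1,\zeta,\mathsf{q}^{1/l},\zeta\mathsf{q}^{1/l}$ have distinct Weierstrass abscissas, which reduce to $\infty$, $\zeta/(1-\zeta)^{2}$, $0$, $0$. Their cross-ratio is not in $\{0,1,\infty\}$, but its reduction is. So it does not lie in $\overline\mbF_{p}$.

If $j(\mathcal{E})\in\overline\mbF_{p}$, then $\mathcal{E}$ is defined over $\overline\mbF_{p}$, and some point of $D$ is not. So we may take $P_{0}\notin\mathcal{E}(\overline\mbF_{p})$. Choose distinct $T_{1},\dots,T_{4}\in\mathcal{E}[l]$ with $T_{1}+T_{2}\neq T_{3}+T_{4}$. The cross-ratio of the points $\wp(T_{i}-P')$ is a rational function of $P'\in\mathcal{E}$ defined over $\overline\mbF_{p}$. Its general value is not in $\{0,1,\infty\}$. If $2P'=T_{1}+T_{2}$, exactly two of the four points coincide, and the value is in $\{0,1,\infty\}$. Hence the function is non-constant, and its value at $P_{0}$ is not in $\overline\mbF_{p}$. This proves the claim.

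If $K$ is a global field, then $k_{S}=k$, and Theorem \ref{them-2} shows that $\rho_{U}$ is injective. Let $K$ be a local field. Since the residue field of $k$ is $\overline\mbF_{p}$, there is $\varpi\in k_{S}$ with $0<|\varpi|<1$. The closure of $k_{S}$ in the completion of $k$ is algebraically closed and contains $\mbF_{p}((\varpi))$, over which $k$ is algebraic. So $k_{S}$ is dense in $k$. As $G_{K}$ acts by isometries, $\rho_{U}$ is again injective by Theorem \ref{them-2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-3}]
Let $S\subseteq\mbP^{1}(K)$ consist of $0,1,\infty$ and a transcendence basis of $K$ over $\mbF_{p}$. Then $\#S\geq4$ and $k_{S}=k$.

(1) Take a non-constant morphism from the curve to $\mbP^{1}_{K}$, and let $U_{0}$ be the inverse image of $\mbP^{1}_{K}\setminus S$. Every dense open subset $U\subseteq U_{0}$ is hyperbolic, and Theorem \ref{them-2} applies with $V=U_{k}$.

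(2) Let $m$ be as in Theorem \ref{them-1}. Let $X$ be the generalized Fermat curve whose function field is generated over $K(x)$ by the $(x-a)^{1/m}$, $a\in S\setminus\{\infty\}$. It is smooth, projective, and geometrically connected. The covering $X_{k}\rightarrow\mbP^{1}_{k}$ is Galois, with ramification index $m$ over each point of $S$. Hence $X$ has genus at least $2$, the maximal unramified extension of $k(X)$ is $L_{m}$, and $\pi_{1}(X_{k})$ is an open normal subgroup of $\Pi_{m}$.

The centralizer of $\pi_{1}(X_{k})$ in $\Pi_{m}$ is trivial. Indeed, an element of it induces an automorphism of $X_{k}$ which acts trivially on $H^{1}(X_{k},\mbQ_{l})$ for $l\neq p$. Its Lefschetz number $2-2g_{X}$ is negative, so this automorphism is the identity. The element therefore lies in the center of $\pi_{1}(X_{k})$, which is trivial by (b).

Let $g\in\ker(\rho_{X})$, and let $\sigma$ be an extension of $g$ to $L_{m}$ which fixes $K(X)$ and commutes with $\pi_{1}(X_{k})$. Then $\sigma$ satisfies \eqref{eq-adm}. For $\tau\in\Pi_{m}$, the commutator of $\sigma$ and $\tau$ lies in $\Pi_{m}$ and centralizes $\pi_{1}(X_{k})$, so it is trivial. Thus $\sigma$ is central, and Theorem \ref{them-1} gives $g=1$.
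\end{proof}

\end{document}
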